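\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}

\title{\bf Hyperbolicity and Instability of Near-Collision\\
Elliptic Relative Equilibria in the Planar $n$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

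\begin{abstract}
A planar central configuration generates an elliptic relative equilibrium (ERE) for each eccentricity $e\in[0,1)$. Hu and Ou proved that the ERE of a nondegenerate minimizer is hyperbolic for $e$ near $1$ under a collision nondegeneracy condition, and conjectured that this condition can be removed. We prove the conjecture and find the exact range of near-collision hyperbolicity: the ERE is hyperbolic for all $e$ near $1$ if and only if the configuration is nondegenerate and its normalized Hessian has no eigenvalue below $-1/8$. For every nondegenerate central configuration, whatever its Morse index, we show that at least $n-2$ Floquet multipliers tend to infinity as $e\to1$. As an application, we study the $1+3$-gon. It contains a collision degenerate minimizer, which disproves a second conjecture of Hu and Ou.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 37J25, 70F10, 70F16, 34E15

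\medskip
\noindent{\bf Key Words:} elliptic relative equilibria, hyperbolicity, collision index, virial identity, planar $n$-body problem

\section{Introduction}

Consider $n\ge3$ positive masses $m_1,\dots,m_n$ at positions $q_1,\dots,q_n\in\R^2$, with force function
$$U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.$$
The normalized central configurations are the critical points of $U$ on
$\mathcal E=\{\sum m_iq_i=0,\ \sum m_i|q_i|^2=1\}$. Rotating and dilating a central configuration $a_0$ along a Kepler ellipse of eccentricity $e\in[0,1)$ gives a periodic solution, called an {\it elliptic relative equilibrium} (ERE).

Meyer and Schmidt \cite{MS} separated the translations and the Keplerian variations from the linearized equation. With the true anomaly $t$ measured from the apocentre, the remaining {\it essential part} is
\begin{equation}\label{ere}
\ddot y+2J\dot y=\frac{R\,y}{1-e\cos t},\qquad y\in\R^k,\quad k=2n-4 .
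\end{equation}
Here $J=-J^T$, $J^2=-I$, is the rotation by a right angle. The symmetric matrix $R$ is the Hessian $U(a_0)^{-1}D^2U|_{\mathcal E}(a_0)$ in the mass metric, with the zero direction of rotations removed. We denote its eigenvalues by $\lambda_1\le\dots\le\lambda_k$. The configuration is {\it nondegenerate} if $R$ is invertible, and a {\it nondegenerate minimizer} if $R>0$. The Floquet multipliers of \eqref{ere} are always counted with algebraic multiplicity. The ERE is {\it hyperbolic} if none of them lies on the unit circle, and {\it spectrally unstable} if one of them lies off it.

The limit $e\to1$ was studied for $k=2$ by Mart\'{\i}nez, Sam\`a and Sim\'o \cite{MSS}. Their blow up replaces the ellipse by two heteroclinic orbits $l_0$ and $l_+$. Hu, Long and Sun \cite{HLS} proved that the Lagrangian ERE is hyperbolic for $e$ near $1$. For general $n$, Hu and Ou \cite{HO} introduced the collision index. They called $a_0$ {\it collision nondegenerate} if the system on $l_+$ has no nonzero bounded solution, and proved that the ERE of a collision nondegenerate, nondegenerate minimizer is hyperbolic for $e$ near $1$ \cite[Theorem 1.3]{HO}. They conjectured that collision nondegeneracy is superfluous.

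The strongest later results known to us are those of Hu and Wu \cite{HW2}. For $k=2$ they obtain exact asymptotics of the multipliers, also where the leading coefficients vanish. In higher dimension they show that $j$ multipliers tend to infinity when a certain pairing $E_j(R)$ is nonzero. This gives hyperbolicity when $\lambda_1>-1/8$, $\det R\ne0$ and the Friedrichs operator on $l_+$ has no kernel. It also gives instability outside a null set of matrices $R$, and some explicit sufficient conditions. Whether all the pairings can vanish at a central configuration is left open in \cite[Remark 9.6]{HW2}.

The results below need no condition on $l_+$ and no genericity.

\begin{thm}\label{thm1}
The ERE of a planar central configuration is hyperbolic for all $e$ sufficiently close to $1$ if and only if the configuration is nondegenerate and $\lambda_1\ge-\frac18$.
\end{thm}

The sufficiency is a special case of the next theorem. Put
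$$k_-=\#\{j:\lambda_j<-\tfrac18\},\qquad k_+=\#\{j:\lambda_j\ge\tfrac38\}.$$
By Lemma \ref{lem:cc}, $k_-\le n-2\le k_+$.

\begin{thm}\label{thm2}
Let $a_0$ be a nondegenerate planar central configuration.
\begin{itemize}
\item[(i)] There are $r>1$ and $e_0<1$ such that, for $e\in(e_0,1)$, at most $2k_-$ multipliers lie in the annulus $r^{-1}\le|\mu|\le r$.
\item[(ii)] The moduli of the $k_+$ largest multipliers tend to infinity as $e\to1$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor3}
For $1-e$ small enough, the ERE of every nondegenerate minimizer is hyperbolic, and the ERE of every nondegenerate planar central configuration is spectrally unstable.
\end{cor}

The first assertion is the conjecture of Hu and Ou. The second does not cover degenerate configurations. These are never hyperbolic, but we do not decide whether they must be unstable near $e=1$.

One might hope to prove the conjecture by showing that collision degeneracy never occurs. Indeed, Hu and Ou also conjectured that nondegenerate minimizers are collision nondegenerate, with collision index $i(V_d;l_+)=0$ \cite[end of \S5.1]{HO}. This turns out to be false. Let $a(m)$ be the $1+3$-gon, that is, three unit masses forming an equilateral triangle with a mass $m>0$ at the centre. It is a nondegenerate minimizer exactly when $m<m_*=(81+64\sqrt3)/249$.

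\begin{thm}\label{thm4}
There are $\sqrt3/24\le m'<m''<m_*$ with the following properties.
\begin{itemize}
\item[(i)] The nondegenerate minimizer $a(m')$ is collision degenerate.
\item[(ii)] For $m\in[m'',m_*)$, the periodic Morse index of \eqref{ere} is positive for all $e\in[0,1)$, and $i(V_d;l_+)>0$ whenever $a(m)$ is collision nondegenerate.
\item[(iii)] For every $e\in[0,1)$ there is $m\in[\sqrt3/24,m'']$ for which $1$ is a multiplier.
\end{itemize}
\end{thm}

By (iii), the threshold $e_0$ cannot be chosen uniformly on compact families of nondegenerate minimizers. Minimizers are local here, as in the definition of \cite{HO}; Theorem \ref{thm4} makes no claim about global ones.

The proof of Theorem \ref{thm2} allows bounded solutions on $l_+$ and sorts them by their rate of decay. The fast ones are controlled by a virial inequality on $l_+$. The slow ones are controlled by the sign of two connection coefficients on $l_0$. When $k_->0$ we also use the splitting of periodic solutions into positive and negative frequencies. For $k=2$ this goes back to Mart\'{\i}nez, Sam\`a and Sim\'o, see also \cite{ZL}. For fixed $e<1$ and general $k$, the splitting and the definiteness of the conserved form on its two parts are due to Hu and Wu \cite{HW1}. We need a version that survives the limit $e\to1$.

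The paper is organized as follows. In \S2 we describe the two limit equations. In \S3 we prove the virial inequality and a uniform estimate, and study the limit of the graph of the monodromy. Theorems \ref{thm1} and \ref{thm2} are proved in \S4. In \S5 we treat the $1+3$-gon.

\section{Blow up and the two limit equations}

We fix notation and treat the equation on $l_0$ in \S2.1. The equation on $l_+$ is the subject of \S2.2.

\subsection{The reduced system and the equation on $l_0$}

We work in $\C^k$, with a Hermitian product that is linear in the first argument, and write $Q[v]=\la Qv,v\ra$. The following fact is in \cite{HW2}, where the argument is traced to Pacella and Moeckel.

\begin{lem}\label{lem:cc}
If $v\in\C^k$ is an eigenvector of $J$, then $R[v]>|v|^2$. At least $n-2$ eigenvalues of $R$ are greater than $1$.
\end{lem}

\begin{proof}
Let $d_{ij}$ be the mutual distances in $a_0$ and $\mathbf n_{ij}$ the unit vectors along the edges. For a real displacement $u$, with $u_{ij}=u_i-u_j$,
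$$D^2U(a_0)[u]=\sum_{i<j}m_im_jd_{ij}^{-3}\big(3(u_{ij}\cdot \mathbf n_{ij})^2-|u_{ij}|^2\big).$$
Adding the same expression for $Ju$ gives $\sum m_im_jd_{ij}^{-3}|u_{ij}|^2$, which is positive unless $u$ is a translation. On the essential space $R-I$ represents $U(a_0)^{-1}D^2U(a_0)$. Hence $R+J^TRJ>2I$. If $Jv=\pm iv$ then $R[Jv]=R[v]$, which gives the first claim. The second follows from the min-max principle, since $\dim\ker(J-i)=n-2$.
\end{proof}

For $e\in[0,1]$ set
$$\rho_e=1-e\cos t,\qquad\rho=\rho_1,\qquad \cL_ey=-\ddot y-2J\dot y+\rho_e^{-1}Ry .$$
The Wronskian $W(y,z)=\la\dot y+Jy,z\ra-\la y,\dot z+Jz\ra$ satisfies Green's formula
\begin{equation}\label{green}
\frac{d}{dt}W(y,z)=\la y,\cL_ez\ra-\la\cL_ey,z\ra .
\end{equation}
Let $\sigma=-iJ$, a Hermitian involution. On the Fourier mode $\ee^{ipt}$, the operator $-\frac{d^2}{dt^2}-2J\frac{d}{dt}$ acts as
$$T_p=p^2+2p\sigma .$$
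Note that $T_0=0$ and $T_p\ge0$ for $|p|\ge2$.

For $e$ near $1$ define $\ep>0$ by $\ep^2=2(1-e)/e$, so that $\rho_e=e(\rho+\ep^2/2)$. In the variable $s=t/\ep$, the coefficients of \eqref{ere} converge in $C^\infty_{loc}(\R)$ to those of
\begin{equation}\label{inner}
(1+s^2)Y''=2RY,\qquad s\in\R .
\end{equation}
This is the equation on $l_0$. We identify its solution space $\cY$ with $\C^{2k}$ through $(Y(0),Y'(0))$. It carries the form $w(Y,V)=\la Y',V\ra-\la Y,V'\ra$, which does not depend on $s$. We write $Y_\lambda$ for the component of $Y$ in $\ker(R-\lambda)$, and
$$\eta=\eta(\lambda)=\sqrt{1/4+2\lambda}.$$
The point $s=\infty$ is regular singular, with exponents $s^{1/2\pm\eta}$. The values $\lambda=-\frac18,0,\frac38$ correspond to $\eta=0,\frac12,1$.

\begin{lem}\label{lem:inner}
Let $Y\ne0$ be a solution of \eqref{inner} with values in $\ker(R-\lambda)$. As $s\to+\infty$, the following hold.
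\begin{itemize}
\item[(a)] If $\lambda\ge\frac38$, then $|Y(s)|+|Y(-s)|$ is not $o(s^{3/2})$.
\item[(b)] If $-\frac18<\lambda<\frac38$ and $\lambda\ne0$, then $Y(\pm s)=a^\pm s^{1/2+\eta}+b^\pm s^{1/2-\eta}+o(s^{1/2-\eta})$, with
$$\la a^+,b^+\ra+\la a^-,b^-\ra\ne0 .$$
\item[(c)] If $\lambda=-\frac18$, then $Y(\pm s)=s^{1/2}(a^\pm\log s+O(1))$, with $(a^+,a^-)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Here $\eta\ge1$, so a solution that is $o(|s|^{3/2})$ at both ends tends to $0$ at both ends. Since $\lambda>0$, the function $|Y|^2$ is convex. Hence $Y=0$.

(b) We have $Y=\phi_0v_0+\phi_1v_1$ with $(v_0,v_1)\ne0$ and
$$\phi_0={}_2F_1\big(-\tfrac14-\tfrac\eta2,-\tfrac14+\tfrac\eta2;\tfrac12;-s^2\big),\qquad
\phi_1=s\,{}_2F_1\big(\tfrac14-\tfrac\eta2,\tfrac14+\tfrac\eta2;\tfrac32;-s^2\big).$$
Gauss' connection formula (\cite[\S15.8]{DLMF}, used in the same way in \cite[Lemma 2.2]{HW2}) gives
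$$\phi_i=c_i(\eta)s^{1/2+\eta}+c_i(-\eta)s^{1/2-\eta}+O(s^{-3/2+\eta}),$$
$$c_0(\eta)=\frac{\Gamma(\frac12)\Gamma(\eta)}{\Gamma(\frac\eta2-\frac14)\Gamma(\frac\eta2+\frac34)},\qquad
c_1(\eta)=\frac{\Gamma(\frac32)\Gamma(\eta)}{\Gamma(\frac\eta2+\frac14)\Gamma(\frac\eta2+\frac54)} .$$
The remainder is $o(s^{1/2-\eta})$ because $0<\eta<1$. The numbers $c_0(-\eta)$ and $c_1(\eta)$ are positive, while $c_0(\eta)$ and $c_1(-\eta)$ both have the sign of $\eta-\frac12\ne0$. As $\phi_0$ is even and $\phi_1$ is odd,
$$\la a^+,b^+\ra+\la a^-,b^-\ra=2c_0(\eta)c_0(-\eta)|v_0|^2+2c_1(\eta)c_1(-\eta)|v_1|^2\ne0 .$$

(c) As $x\to+\infty$,
$${}_2F_1(\alpha,\alpha;\gamma;-x)=x^{-\alpha}\Big(\frac{\Gamma(\gamma)}{\Gamma(\alpha)\Gamma(\gamma-\alpha)}\log x+O(1)\Big).$$
The coefficient of $\log x$ is nonzero for $(\alpha,\gamma)=(-\frac14,\frac12)$ and $(\frac14,\frac32)$. The claim follows by parity.
\end{proof}

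\subsection{The equation on $l_+$}

The equation on $l_+$ is $\cL_1z=0$ on $(0,2\pi)$. Let $\cO$ be its solution space, and put
$$d=\min\{t,2\pi-t\},\qquad\|z\|_t=|z(t)|+d\,|\dot z(t)|,\qquad
\cZ=\{z\in\cO:\|z\|_t=O(d^{3/2})\}.$$
The blown-up variables of \cite{HO} are $(\rho^{1/4}(\dot z+Jz),\rho^{-1/4}z)$. So $a_0$ is collision degenerate exactly when some nonzero $z\in\cO$ has $\|z\|_t=O(d^{1/2})$.

On $(0,\pi]$ the vector $u=u_z=(t^{-1/2}z,t^{1/2}\dot z)$ satisfies
\begin{equation}\label{fuchs}
t\dot u=(A+O(t))u,\qquad A=\begin{pmatrix}-\frac12I&I\\2R&\frac12I\end{pmatrix}.
\end{equation}
The eigenvalues of $A$ are the numbers $\pm\eta(\lambda_j)$, and the nonzero ones are semisimple. The function $z(2\pi-t)$ solves the same equation with $-J$ in place of $J$, so all that follows applies at both ends. Fix $\delta\in(0,\frac14)$ such that $A$ has no eigenvalue other than $1$ with real part in $[1-2\delta,1+2\delta]$.

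We use two standard facts. Let $b\in\R$ not be the real part of an eigenvalue of $A$. First, by variation of constants,
\begin{equation}\label{voc}
t\dot u-Au=O(t^b)\quad\Longrightarrow\quad u=t^A\xi+O(t^b)\ \text{ for some }\xi .
\end{equation}
This holds for any constant matrix $A$. Second, by the roughness of exponential dichotomies \cite[Lecture 4]{Cop}, there are $\alpha>0$ and a projection $P_b$ of $\cO$ such that
\begin{equation}\label{dich}
|u_{P_bz}(t)|\le C(t/t')^{b+\alpha}|u_z(t')|,\qquad
|u_{z-P_bz}(t')|\le C(t'/t)^{b-\alpha}|u_z(t)|
\end{equation}
for $0<t\le t'\le\pi$. The rank of $P_b$ is the number of eigenvalues of $A$ with real part greater than $b$.

\begin{lem}\label{lem:outer}
(a) If $z\in\cO$ and $\|z\|_t=O(t^{3/2-\delta})$ as $t\to0$, then there is $a\in\ker(R-\frac38)$ with $\|z-t^{3/2}a\|_t=O(t^{3/2+\delta})$.

(b) For $z\in\cO$ and $0<\ep\le d$,
$$\|z\|_t\le Cd^{3/2}\|z\|_\pi+C(d/\ep)^{3/2-\delta}\big(\|z\|_\ep+\|z\|_{2\pi-\ep}\big).$$

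(c) Let $f$ be continuous on $(0,2\pi)$, with $|f|\le d^{-5/2+\delta}$ and $\int_0^{2\pi}\la f,z\ra dt=0$ for all $z\in\cZ$. Then $\cL_1h=f$ has a solution with $\|h\|_t\le Cd^{-1/2+\delta}$.

The constants $C$ depend only on $R$, $J$ and $\delta$.
\end{lem}

\begin{proof}
(a) We have $u=O(t^{1-\delta})$, so $t\dot u-Au=O(t^{1+\delta})$ and $u=t^A\xi+O(t^{1+\delta})$. The vector $\xi$ has no component along eigenvalues of real part less than $1$. Its component along the eigenvalue $1$ gives $t^{3/2}a$, and the others are $O(t^{1+\delta})$.

(b) By (a) and finite dimensionality, $\|P_{1-\delta}z\|_t\le Ct^{3/2}\|z\|_\pi$ on $(0,\pi]$. Estimate $z-P_{1-\delta}z$ by the second inequality in \eqref{dich}. The interval $[\pi,2\pi)$ is treated in the same way.

(c) The equation $\cL_1h=f$ adds to \eqref{fuchs} a term of size at most $t^{-1+\delta}$. The Green's function of the dichotomy with $b=-1+\delta$ gives solutions $h^0$ on $(0,\pi]$ and $h^1$ on $[\pi,2\pi)$ with the required bound. It remains to match them at $\pi$.

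Label the two ends by $i=0,1$. Let $F^i$ and $G^i$ be the ranges of $P_{1-\delta}$ and $P_{-1+\delta}$ at the end $i$. Their dimensions add up to $2k$. The Wronskian of an element of $F^i$ and an element of $G^i$ is constant and $O(d^\delta)$, hence zero. So $G^i$ is the $W$-orthogonal complement of $F^i$. Since $\cZ=F^0\cap F^1$, the complement of $\cZ$ is $G^0+G^1$.

Let $g\in\cO$ have the Cauchy data of $h^0-h^1$ at $\pi$. By \eqref{green}, $W(g,z)=-\int_0^{2\pi}\la f,z\ra dt=0$ for $z\in\cZ$. Hence $g=g^0+g^1$ with $g^i\in G^i$ of bounded norm. Take $h=h^0-g^0$ on $(0,\pi]$ and $h=h^1+g^1$ on $[\pi,2\pi)$.
\end{proof}

Next we rescale the solutions at both ends. For $z\in\cO$ let $u^0=u_z$, and let $u^1$ be the corresponding vector for $z(2\pi-t)$. Put
$$\Lambda_\ep=\{(u^0(\ep),u^1(\ep)):z\in\cO\}\subset\C^{2k}\oplus\C^{2k}.$$
We identify $\C^{2k}$ with the solutions of $s^2Z''=2RZ$ on $s>0$, through $(Z(1),Z'(1))$. Then $A$ acts as $s\frac d{ds}-\frac12$.

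\begin{lem}\label{lem:scale}
Let $\Lambda$ be a limit point of $\Lambda_\ep$ in the Grassmannian as $\ep\to0$, and let $(Z^0,Z^1)\in\Lambda$.
\begin{itemize}
\item[(a)] If $\lambda>-\frac18$ and $Z^i_\lambda=a^is^{1/2+\eta}+b^is^{1/2-\eta}$, then $\la a^0,b^0\ra+\la a^1,b^1\ra=0$.
\item[(b)] If $\lambda=-\frac18$ and $Z^i_\lambda=s^{1/2}(a^i\log s+b^i)$, then $a^0=a^1=0$.
\end{itemize}
\end{lem}

\begin{proof}
The Wronskians at $\ep$ and at $2\pi-\ep$ are equal. In the variables $u^0$, $u^1$ they are the forms $w+O(\ep)$ and $-w+O(\ep)$. Hence $\Lambda$ is isotropic for $w\oplus w$.

Write $A\oplus A=A_{re}+A_{im}+A_{nil}$. The three parts commute, the first two are diagonalizable with real and imaginary spectrum respectively, and the third is nilpotent. We claim that $\Lambda$ is invariant under $A_{re}$ and $A_{nil}$.

Let $\cA=\cA_{re}+\cA_{im}+\cA_{nil}$ be the induced derivations of the $2k$-th exterior power. The exterior product $\Xi(t)$ of the vectors $(u^0(t),u^1(t))$ over a basis of $\cO$ solves $t\dot\Xi=(\cA+O(t))\Xi$. By Gronwall's inequality, $b=\sup\{b':\Xi=O(t^{b'})\}$ is finite. By \eqref{voc}, $\Xi=t^{\cA}\xi+O(t^{b+1/2})$. The definition of $b$ shows that $\xi$ has no component along eigenvalues of $\cA_{re}$ below $b$, and a nonzero component $\xi_b$ along $b$. If $l$ is the largest integer with $\cA_{nil}^l\xi_b\ne0$, then
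$$\Xi(t)=\frac{t^b(\log t)^l}{l!}\big(t^{\cA_{im}}\cA_{nil}^l\xi_b+o(1)\big).$$
The group $t^{\cA_{im}}$ is bounded. So every limit of $\Xi/|\Xi|$ is an eigenvector of both $\cA_{re}$ and $\cA_{nil}$, which proves the claim.

In case (a), the projection to the eigenvalue $\eta$ of $A_{re}$ shows that $(a^0s^{1/2+\eta},a^1s^{1/2+\eta})\in\Lambda$. Its pairing with $(Z^0,Z^1)$ is $2\eta(\la a^0,b^0\ra+\la a^1,b^1\ra)$. In case (b), applying $A_{nil}$ gives $(a^0s^{1/2},a^1s^{1/2})\in\Lambda$, and the pairing is $-|a^0|^2-|a^1|^2$. Both pairings vanish by isotropy.
\end{proof}

\section{The near-collision limit of the monodromy}

Throughout this section $R$ is invertible. The key inequality is proved in \S3.1. It yields a uniform estimate in \S3.2, which we use in \S3.3 to pass to the limit.

\subsection{A virial inequality on $l_+$}

Up to sign, the integral below is the derivative at $e=1$ of the quadratic form of $\cL_e$. Neither $\cos t$ nor $R$ has a fixed sign, but on rapidly decaying solutions the integral has one.

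\begin{prop}\label{prop:virial}
If $z\in\cO$ is nonzero and $\|z\|_t=O(d^{3/2+\delta})$, then
$$\cV(z):=\int_0^{2\pi}\frac{\cos t}{\rho^2}\,R[z]\,dt>0 .$$
\end{prop}

\begin{proof}
The function $x=z/\rho$ is in $L^2$, so $z$ is a periodic $H^2$ function. The Fourier coefficients satisfy
\begin{equation}\label{four}
T_p\hat z_p+R\hat x_p=0 .
\end{equation}
In particular $\hat x_0=0$.

Pairing the equation with $\dot z$ and taking real parts gives $\rho\frac d{dt}|\dot z|^2=\frac d{dt}R[z]$. For smooth real $f$ on $(0,2\pi)$ with $f=O(d^{-3})$ and $\dot f=O(d^{-4})$, integration by parts then gives
\begin{equation}\label{mult}
\int_0^{2\pi}\dot f\,R[z]\,dt=\int_0^{2\pi}(f\rho)^{\textstyle\cdot}\,|\dot z|^2dt ,
\end{equation}
because the boundary terms are $O(d^{2\delta})$. Let $c=\cot\frac t2$, so that $\dot c=-1/\rho$, $\rho=2/(1+c^2)$ and $\rho c=\sin t$.

For $f=-c$, \eqref{mult} and \eqref{four} give
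$$\int_0^{2\pi}\cos t\,|\dot z|^2dt=-\int_0^{2\pi}\frac{R[z]}\rho dt=2\pi\sum_pT_p[\hat z_p].$$
For $f=\frac c2-\frac{c^3}6$ we have $\dot f=\rho^{-2}\cos t$ and $f\rho=\frac13(2\sin t-c)$. Therefore
$$3\cV(z)=\int_0^{2\pi}\Big(\frac1\rho+2\cos t\Big)|\dot z|^2dt=\int_0^{2\pi}\frac{|\dot z|^2}\rho dt+4\pi\sum_pT_p[\hat z_p].$$

Put $g=\dot z/(1-\ee^{-it})\in L^2$. Then $|\dot z|^2/\rho=2|g|^2$ and $\hat g_p-\hat g_{p+1}=ip\hat z_p$. Since $(1-\ee^{-it})^{-1}=\frac12(1-ic)$, an integration by parts gives $\hat g_0=-\frac i2\hat x_0=0$. Hence
$$\hat g_1=0,\qquad\hat g_2=-i\hat z_1,\qquad\hat g_{-1}=-i\hat z_{-1}.$$
Using $1+T_{\pm1}=2(1\pm\sigma)$, we obtain
\begin{equation}\label{sos}
\frac{3\cV(z)}{4\pi}=\sum_{p\ne-1,2}|\hat g_p|^2+2(1+\sigma)[\hat z_1]+2(1-\sigma)[\hat z_{-1}]+\sum_{|p|\ge2}T_p[\hat z_p].
\end{equation}
Every term on the right is nonnegative.

Suppose $\cV(z)=0$. Then $g=-i(\hat z_1\ee^{2it}+\hat z_{-1}\ee^{-it})$ and $\sigma\hat z_{\pm1}=\mp\hat z_{\pm1}$. Integrating from $z(0)=0$ gives $z=\rho(\hat z_1\ee^{it}+\hat z_{-1}\ee^{-it})$. Now \eqref{four} with $p=\pm1$ reads $R\hat z_{\pm1}=\hat z_{\pm1}$. By Lemma \ref{lem:cc}, $\hat z_{\pm1}=0$, so $z=0$.
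\end{proof}

\subsection{A uniform estimate}

For $e$ near $1$ and $y\in C^1([0,2\pi],\C^k)$, put
$$\theta=1+\frac d\ep,\qquad N(y)=\max_{[0,2\pi]}\ \theta^{-3/2}\big(|y|+\ep\theta|\dot y|\big).$$
The function $\rho_e$ is comparable to $\ep^2\theta^2$, uniformly in $e$. Along a sequence $e_j\to1$ we omit the index $j$ from $e$, $\ep$, $\theta$ and $N$. Constants are independent of $j$, and $o(1)$ denotes a sequence of numbers tending to $0$.

\begin{prop}\label{prop:est}
Let $e_j\to1$, $\cL_{e_j}y_j=0$ and $N(y_j)\le1$. Then there are $z_j\in\cO$ such that
\begin{align}
\|y_j-z_j\|_t&\le C(d/\ep)^{-1/2+\delta}&&(0<t<2\pi),\label{est1}\\
\|y_j\|_t&\le o(1)(d/\ep)^{3/2}+C(d/\ep)^{3/2-\delta}&&(d\ge\ep).\label{est2}
\end{align}
\end{prop}

\begin{proof}
We have
$$\cL_1y_j=(1-e)\frac{\cos t}{\rho\rho_e}Ry_j,\qquad|\cL_1y_j|\le Cd^{-2}\theta^{-1/2}\le Cd^{-2}(d/\ep)^{-1/2+\delta}.$$
For $z\in\cZ$, the Wronskian $W(y_j,z)$ vanishes at both ends. So \eqref{green} gives
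\begin{equation}\label{orth}
\int_0^{2\pi}\frac{\cos t}{\rho\rho_e}\la Ry_j,z\ra dt=0\qquad(z\in\cZ).
\end{equation}
Lemma \ref{lem:outer}(c) now gives \eqref{est1}. It follows that $\|\ep^{3/2}z_j\|_t\le Cd^{3/2}$ for $d\ge\ep$. Thus the sequence $\ep^{3/2}z_j$ is bounded in $\cO$, and its limit points lie in $\cZ$.

Let $z$ be the limit of a subsequence. Lemma \ref{lem:outer}(b), applied to $\ep^{3/2}z_j-z$, and \eqref{est1} give
\begin{equation}\label{est3}
\|\ep^{3/2}y_j-z\|_t\le d^{3/2}\big(o(1)+C(\ep/d)^\delta\big)\qquad(d\ge\ep).
\end{equation}
To prove \eqref{est2} it is enough to show that $z=0$.

Let $a^0,a^1\in\ker(R-\frac38)$ be the coefficients of $d^{3/2}$ in $z$ at the two ends, as in Lemma \ref{lem:outer}(a). Multiply \eqref{orth} by $\ep^{3/2}$. The region $d\le\ep$ contributes $O(1)$. On the region $d\ge\ep$ use \eqref{est3} and
$$\frac{\cos t}{\rho\rho_e}=\frac{4+O(d^2)}{e\,d^2(d^2+\ep^2)} .$$
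The result is
$$0=\tfrac32\big(|a^0|^2+|a^1|^2\big)\log\tfrac1\ep+o\big(\log\tfrac1\ep\big).$$
Hence $a^0=a^1=0$ and $\|z\|_t=O(d^{3/2+\delta})$. The integrand in \eqref{orth}, multiplied by $\ep^{3/2}$, is therefore bounded by $Cd^{-1+\delta}$. Dominated convergence gives $\cV(z)=0$, and Proposition \ref{prop:virial} gives $z=0$.
\end{proof}

\begin{cor}\label{cor:est}
There is $C$ such that, for $e$ near $1$, every solution of $\cL_ey=0$ satisfies
$$N(y)\le C\big(|y(0)|+\ep|\dot y(0)|+|y(2\pi)|+\ep|\dot y(2\pi)|\big).$$
\end{cor}

\begin{proof}
Otherwise there are $e_j\to1$ and solutions $y_j$ with $N(y_j)=1$ for which the bracket tends to $0$. Then $y_j(\ep s)$ and $y_j(2\pi+\ep s)$ tend to $0$ in $C^1_{loc}(\R)$. So, for any $L\ge1$, the quantity maximized in $N(y_j)$ is $o(1)$ on $d\le L\ep$. By \eqref{est2} it is at most $o(1)+CL^{-\delta}$ on $d\ge L\ep$. For large $L$ this contradicts $N(y_j)=1$.
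\end{proof}

\subsection{The limit relation}

Let $M_e$ be the monodromy matrix in the coordinates $(y,\ep\dot y)$, viewed as a map of $\cY$. It is in general unbounded as $e\to1$, but its graph lies in a compact Grassmannian. Fix a sequence $e_j\to1$ along which
$$\mathrm{Gr}(M_{e_j})\to\cG\subset\cY\oplus\cY,\qquad\Lambda_{\ep_j}\to\Lambda .$$
For each $(Y^0,Y^1)\in\cG$ there are solutions $y_j$ of $\cL_{e_j}y_j=0$ on $\R$ such that
$$y_j(\ep s)\to Y^0(s),\qquad y_j(2\pi+\ep s)\to Y^1(s)\qquad\text{in }C^\infty_{loc}(\R).$$
We say that these are {\it attached} to $(Y^0,Y^1)$. By Corollary \ref{cor:est}, $N(y_j)$ is bounded. Hence \eqref{est2} gives
\begin{equation}\label{growth}
\|Y^0\|_s+\|Y^1\|_{-s}\le Cs^{3/2-\delta}\qquad(s\ge1),
\end{equation}
where $\|Y\|_s=|Y(s)|+|s||Y'(s)|$ for functions on the line.

\begin{prop}\label{prop:block}
Let $(Y^0,Y^1)\in\cG$ and $Y^1_\lambda=\mu Y^0_\lambda$. Then $Y^0_\lambda=0$ in each of the following cases:
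$$\text{(a)}\ \ \lambda\ge\tfrac38,\ \mu\ne0;\qquad\qquad\text{(b)}\ \ \lambda\ge-\tfrac18,\ |\mu|=1.$$
\end{prop}

\begin{proof}
Case (a) follows from \eqref{growth} and Lemma \ref{lem:inner}(a).

It remains to treat $-\frac18\le\lambda<\frac38$ with $|\mu|=1$. Note that $\lambda\ne0$ and $\eta<1-2\delta$. Take attached solutions $y_j$, and $z_j$ as in \eqref{est1}. The vectors
$$\big(z_j(\ep),\ \ep\dot z_j(\ep);\ z_j(2\pi-\ep),\ -\ep\dot z_j(2\pi-\ep)\big)\in\Lambda_\ep$$
are bounded, so a subsequence converges to some $(Z^0,Z^1)\in\Lambda$. Then $z_j(\ep s)\to Z^0(s)$ and $z_j(2\pi-\ep s)\to Z^1(s)$ for $s>0$. By \eqref{est1},
$$Y^0(s)=Z^0(s)+O(s^{-1/2+\delta}),\qquad Y^1(-s)=Z^1(s)+O(s^{-1/2+\delta}).$$
These errors are $o(s^{1/2-\eta})$ as $s\to\infty$.

Suppose $Y^0_\lambda\ne0$, and compare its coefficients in Lemma \ref{lem:inner} with those in Lemma \ref{lem:scale}. We get $a^0=a^+$ and $a^1=\mu a^-$. If $\eta>0$ we also get $b^0=b^+$ and $b^1=\mu b^-$. Since $|\mu|=1$, the conclusions of the two lemmas contradict each other.
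\end{proof}

\section{The characteristic polynomial of the limit}

We keep the setting of \S3.3. Choose bases of $\mathrm{Gr}(M_{e_j})$ converging to a basis of $\cG$, and write them as the columns of matrices $\binom{B_j}{C_j}\to\binom{B_\infty}{C_\infty}$. Then $B_j$ is invertible, $C_j=M_{e_j}B_j$, and
\begin{equation}\label{char}
\det B_j\cdot\det(M_{e_j}-\mu)\longrightarrow\Delta(\mu):=\det(C_\infty-\mu B_\infty).
\end{equation}
We have $\Delta(\mu)=0$ if and only if $(Y,\mu Y)\in\cG$ for some $Y\ne0$. To locate the multipliers we must know that $\Delta$ does not vanish identically. If $k_-=0$, this follows at once from Proposition \ref{prop:block}(b). In general it follows from the next result.

\begin{prop}\label{prop:hilbert}
Let $(Y,Y)\in\cG$ with $Y\ne0$. There is $\tilde Y\in\cY$ such that $w(\tilde Y,Y)\ne0$ and
$$w(\tilde Y,V^1)=w(\tilde Y,V^0)\qquad\text{for all }(V^0,V^1)\in\cG .$$
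\end{prop}

\begin{proof}
{\it Step 1. Periodic approximate solutions.} Let $u_j$ be attached to $(Y,Y)$. Take a smooth function $\chi$ equal to $1$ for $s\le\frac14$ and to $0$ for $s\ge\frac12$. Take $\psi_0,\psi_1\in C_c^\infty(0,1)$ with $\int s^i\psi_l(s)(1+s^2)^{-1}ds=\delta_{il}$ for $i,l\in\{0,1\}$. On $[0,2\pi]$ put
$$y_j(t)=u_j(t)+\chi(t/\ep)\big(u_j(t+2\pi)-u_j(t)\big)+\psi_0(t/\ep)\alpha_j+\psi_1(t/\ep)\beta_j ,$$
with $\alpha_j,\beta_j\in\C^k$. This extends to a smooth $2\pi$-periodic function. On $[0,2\pi]$,
$$f_j:=\cL_{e_j}y_j=\ep^{-2}F_j(t/\ep),\qquad F_j\in C_c^\infty(0,1).$$
The pair $(\int F_j\,ds,\int sF_j\,ds)$ is an affine function of $(\alpha_j,\beta_j)$. Its constant term tends to $0$, and its linear part tends to the invertible map $2R\oplus2R$. So we can choose $\alpha_j,\beta_j\to0$ for which both moments vanish. Then $F_j\to0$ in $C^1$, $N(y_j)$ is bounded, and $y_j(\ep s)\to Y(s)$ in $C^\infty_{loc}(\R)$.

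{\it Step 2. Conjugation.} Let $\cH$ be the Fourier multiplier $-i\,\mathrm{sgn}\,p$, that is,
$$\cH f(t)=\frac1{2\pi}\int_0^\pi\big(f(t-\tau)-f(t+\tau)\big)\cot\frac\tau2\,d\tau .$$
Put $x_j=y_j/\rho_e$ and $\tilde y_j=\rho_e\cH x_j$. Since $\int_0^{2\pi}Rx_j\,dt=\int_0^{2\pi}f_j\,dt=0$, the mean of $x_j$ is zero. The function $\rho_e$ has only the frequencies $0,\pm1$, so $\tilde y_j-\cH y_j$ is a constant. As $T_0=0$, we get
$$\cL_{e_j}\tilde y_j=\cH f_j .$$
Moreover
\begin{equation}\label{Hf}
|\cH f_j|\le o(1)\,\ep^{-2}\theta^{-3}.
\end{equation}
For $d\le2\ep$ this follows from $\|F_j\|_{C^1}\to0$. For $d\ge2\ep$, expand the kernel to second order on the support of $f_j$ and use the two vanishing moments.

{\it Step 3. The limit.} The $(2\pi/\ep)$-periodic functions $X_j(s)=\frac12\ep^2x_j(\ep s)$ converge in $C^\infty_{loc}(\R)$ to $X=Y/(1+s^2)$. They satisfy $|X_j|+|X_j'|\le C(1+|s|)^{-1/2}$ for $|s|\le\pi/\ep$. We have
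$$\tfrac12\ep^2(\cH x_j)(\ep s)=\frac1{2\pi}\int_0^{\pi/\ep}\big(X_j(s-\tau)-X_j(s+\tau)\big)\,\ep\cot\frac{\ep\tau}2\,d\tau ,$$
and the kernel lies between $0$ and $2/\tau$. By dominated convergence, these functions converge in $C^1_{loc}(\R)$ to the Hilbert transform $\tilde X$ of $X$ on the line. Thus $\tilde y_j(\ep s)\to\tilde Y:=(1+s^2)\tilde X$ in $C^1_{loc}(\R)$. By \eqref{Hf}, $\tilde Y$ solves \eqref{inner}.

Let $v_j$ be attached to $(V^0,V^1)\in\cG$. Then $|v_j|\le C\theta^{3/2}$, and \eqref{green} and \eqref{Hf} give
$$\ep\,\big|W(\tilde y_j,v_j)(2\pi)-W(\tilde y_j,v_j)(0)\big|\le o(1)\,\ep^{-1}\int_0^{2\pi}\theta^{-3/2}dt=o(1).$$
Since $\tilde y_j$ is periodic, the left side tends to $|w(\tilde Y,V^1)-w(\tilde Y,V^0)|$.

{\it Step 4. Positivity.} By \eqref{growth}, $X\in H^1(\R)$. Also
$$(1+s^2)^{-2}\,w(\tilde Y,Y)=\la\tilde X',X\ra-\la\tilde X,X'\ra .$$
Integrating over $\R$ and using Plancherel's theorem, we find
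$$\frac\pi2\,w(\tilde Y,Y)=2\int_\R|\xi|\,|\hat X(\xi)|^2d\xi>0 .\qedhere$$
\end{proof}

\begin{cor}\label{cor:reg}
The polynomial $\Delta$ is not identically zero.
\end{cor}

\begin{proof}
Otherwise there are $\mu_l\to1$ with $\mu_l\ne1$, and unit vectors $Y_l$ with $(Y_l,\mu_lY_l)\in\cG$. We may assume $Y_l\to Y$, so that $(Y,Y)\in\cG$. With $\tilde Y$ from Proposition \ref{prop:hilbert}, we get $(\bar\mu_l-1)w(\tilde Y,Y_l)=0$ for all $l$. Hence $w(\tilde Y,Y)=0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
We first count the roots of $\Delta$. Choose $\mu_0$ with $\Delta(\mu_0)\ne0$, and change the basis of $\cG$ so that $C_\infty=I+\mu_0B_\infty$. The roots of $\Delta$ are then the numbers $\mu=\mu_0+1/\beta$, where $\beta$ runs over the nonzero eigenvalues of $B_\infty$, with the same multiplicities. Over the generalized eigenspace of $\beta$, the relation $\cG$ contains the graph of $\mu_0+B_\infty^{-1}$. So this eigenspace is spanned by chains $Y_1,Y_2,\dots$ with
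$$(Y_i,\ \mu Y_i+Y_{i-1})\in\cG,\qquad Y_0=0 .$$
Apply Proposition \ref{prop:block} inductively along each chain. If $\mu\ne0$, the chain has no components with $\lambda\ge\frac38$. If $|\mu|=1$, it has none with $\lambda\ge-\frac18$. Generalized eigenspaces are linearly independent, and each eigenvalue of $R$ contributes two dimensions to $\cY$. Hence $\Delta$ has at most $2k_-$ roots on the unit circle, and at most $2(k-k_+)$ roots in $\C\setminus\{0\}$.

Suppose (i) fails. Then there are $e_j\to1$ and $r_j\to1$ with more than $2k_-$ multipliers in $r_j^{-1}\le|\mu|\le r_j$. Pass to a subsequence as in \S3.3. By \eqref{char} and Hurwitz's theorem, $\Delta$ has more than $2k_-$ roots on the unit circle, which is impossible.

The same argument shows that, for each $L>1$ and all $e$ near $1$, at most $2(k-k_+)$ of the $2k$ multipliers lie in $L^{-1}\le|\mu|\le L$. The monodromy is conjugate to a symplectic matrix, so its spectrum is invariant under $\mu\mapsto1/\mu$. Hence at least $k_+$ multipliers satisfy $|\mu|>L$. This proves (ii). \hfill$\square$

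\medskip

For the rest of the paper we use the quadratic form of $\cL_e$,
$$Q_e(y)=\int_0^{2\pi}\Big(|\dot y|^2-2\,\mathrm{Re}\la J\dot y,y\ra+\frac{R[y]}{\rho_e}\Big)dt .$$
For $e<1$ it is taken on periodic $H^1$ functions, and its index is the periodic Morse index of \eqref{ere}. For $e=1$ it is taken on $H^1_0(0,2\pi)$, where it is bounded by Hardy's inequality.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
The sufficiency is Theorem \ref{thm2}(i) with $k_-=0$. If $R$ is singular, a vector in its kernel is a constant solution, so $1$ is a multiplier for every $e$.

If $\lambda_1<-\frac18$, the periodic Morse index tends to infinity as $e\to1$. This is \cite[Theorem 1.1]{HO}; we recall the reason. For a real unit eigenvector $v$ of $\lambda_1$ and a real function $\phi$,
$$Q_e(\phi v)=\int_0^{2\pi}\big(\dot\phi^2+\lambda_1\phi^2/\rho_e\big)dt,\qquad\lambda_1/\rho\le2\lambda_1/t^2 .$$
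Hardy's constant $\frac14$ is sharp and scale invariant, and $2\lambda_1<-\frac14$. So $Q_1(\phi v)<0$ for infinitely many $\phi\in C_c^\infty(0,2\pi)$ with disjoint supports. Any finite number of them remain negative for $e$ near $1$.

The index is finite for $e<1$, and it is locally constant where $1$ is not a multiplier. Hence $1$ is a multiplier along a sequence $e_j\to1$. \hfill$\square$

\medskip
Corollary \ref{cor3} follows from Theorems \ref{thm1} and \ref{thm2}(ii), since $k_+\ge n-2\ge1$.

\section{Application to the $1+3$-gon}

By \cite{MS}, in the corrected form of \cite[\S5.1]{HO}, the $1+3$-gon has $J=\mathrm{diag}(J_2,J_2)$, where $J_2$ is the standard rotation of $\R^2$, and
$$R_m=\begin{pmatrix}\frac32I_2&cS\\cS&(1+\frac\beta2)I_2\end{pmatrix},\qquad
S=\begin{pmatrix}-1&0\\0&1\end{pmatrix},$$
$$\beta=\frac{\sqrt3(3+m)}{1+\sqrt3m}>1,\qquad c=\frac{3\sqrt{3m(3+m)}}{2(1+\sqrt3m)} .$$
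As computed there, $R_m>I$ for $m<\sqrt3/24$, $R_m>0$ for $m<m_*$, and $-\frac18<\lambda_1<0$ for $m>m_*$. At $m=m_*$ we have $c^2=\frac32(1+\frac\beta2)$, and the kernel of $R_m$ has dimension two. Theorem \ref{thm1} therefore gives the following extension of the near-collision part of \cite[Corollary 1.5]{HO}.

\begin{cor}
The ERE of the $1+3$-gon is hyperbolic for all $e$ near $1$ if and only if $m\ne m_*$.
\end{cor}

\noindent{\bf Proof of Theorem \ref{thm4}.}
Write $Q_{m,e}$ for the quadratic form. For $0<m\le m_*$ and $e\in[0,1]$, let $\kappa_e(m)$ be its infimum on the unit sphere of $L^2$. Since $R_m\ge0$,
$$Q_{m,e}(y)\ge\tfrac12\|\dot y\|_{L^2}^2-2\|y\|_{L^2}^2 .$$
As a bounded form on its domain, $Q_{m,e}$ depends continuously on $m$. Hence the infimum is attained and is continuous in $m$.

We first show that $\kappa_e(m)>0$ for $m<\sqrt3/24$. Put $u=\ee^{Jt}y$. Since $\ddot\rho_e=1-\rho_e$, an integration by parts gives
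$$Q_{m,e}(y)=\int_0^{2\pi}\Big(\rho_e^2\,\Big|\frac d{dt}\frac u{\rho_e}\Big|^2+\frac{(R_m-I)[y]}{\rho_e}\Big)dt\ge\frac{\lambda_1-1}2\,\|y\|_{L^2}^2 .$$
For $e=1$, this is obtained first for compactly supported $y$ and then by density.

Next let $m=m_*$ and $R_*=R_{m_*}$. Take a unit vector $\xi\in\C^2$ with $-iJ_2\xi=-\xi$. As $S$ anticommutes with $J_2$, we have $-iJ_2S\xi=S\xi$. For $v=(a\xi,bS\xi)$ with real $a,b$,
$$(R_*+T_1)[v]=\tfrac12a^2+2cab+\big(4+\tfrac\beta2\big)b^2 .$$
This binary form has determinant $\frac12(4+\frac\beta2)-c^2=\frac12(1-\beta)<0$. Fix $v$ with $(R_*+T_1)[v]<0$.

The subspaces $\ker R_*$ and $\ker T_2=\ker(\sigma+1)$ of $\C^4$ are two-dimensional, and by Lemma \ref{lem:cc} they meet only in $0$. So there is $v'\in\ker R_*$ with $v'-\frac12v\in\ker T_2$. For $e\in[0,1]$ put
$$y_e=\rho_e\,\ee^{it}v+e\,(\ee^{2it}-1)v' .$$
This function lies in the domain of the form, also for $e=1$. It has only the frequencies $0,1,2$, and its coefficients at $1$ and $2$ are $v$ and $e(v'-\frac12v)$. Also $R_*[y_e]/\rho_e=\rho_eR_*[v]$. Hence
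$$Q_{m_*,e}(y_e)=2\pi(R_*+T_1)[v]<0\qquad\text{for all }e\in[0,1].$$
Since $e\sin^2t\le2\rho_e$, the function $|y_e|^2/\rho_e$ is bounded uniformly in $e$ and $t$. So $Q_{m,e}(y_e)\to Q_{m_*,e}(y_e)$ uniformly in $e$ as $m\to m_*$. Thus there is $m''<m_*$ such that
$$\kappa_e(m)<0\qquad\text{for all }m\in[m'',m_*],\ e\in[0,1].$$

This gives the first claim in (ii). For a collision nondegenerate, nondegenerate minimizer and $e$ near $1$, the index $i(V_d;l_+)$ equals the Morse index with Neumann boundary conditions \cite[Theorem 1.2 and \S5.1]{HO}. The latter is at least the periodic index, which completes (ii).

For each $e\in[0,1]$, the function $\kappa_e$ has a zero in $[\sqrt3/24,m'')$, and there a minimizer solves $\cL_ez=0$. For $e<1$ this is (iii). For $e=1$ we obtain a mass $m'$ and a nonzero solution $z\in H^1_0(0,2\pi)$. Then $|z|=O(d^{1/2})$. Integrating $\frac d{dt}(\ee^{2Jt}\dot z)=\rho^{-1}\ee^{2Jt}R_{m'}z$ from $\pi$ gives $|\dot z|=O(d^{-1/2})$. So $\|z\|_t=O(d^{1/2})$, and $a(m')$ is collision degenerate. This proves (i). \hfill$\square$

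\begin{rem}\rm
The ERE of $a(m')$ is hyperbolic near $e=1$ by Theorem \ref{thm1}, although the criterion of \cite{HO} and the Friedrichs criterion of \cite{HW2} do not apply to it. The same configuration refutes the guess at the end of \cite[\S6]{HO} that nondegeneracy and $\lambda_1>-\frac18$ imply collision nondegeneracy. For fixed $e$, the first loss of hyperbolicity in this family is studied in \cite{HW3}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Cop} W. A. Coppel, {\it Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{HLS} X. Hu, Y. Long, S. Sun, Linear stability of elliptic Lagrangian solutions of the planar three-body problem via index theory, {\it Arch. Ration. Mech. Anal.} 213 (2014), 993--1045.

\bibitem{HO} X. Hu, Y. Ou, Collision index and stability of elliptic relative equilibria in planar $n$-body problem, {\it Comm. Math. Phys.} 348 (2016), 803--845; arXiv:1509.02605.

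\bibitem{HW1} X. Hu, L. Wu, Floquet multiplicities and Krein signatures of elliptic relative equilibria, arXiv:2611.40162.

\bibitem{HW2} X. Hu, L. Wu, Floquet asymptotics near Newtonian collision and exterior-power pairings, arXiv:2612.03814.

\bibitem{HW3} X. Hu, L. Wu, Moeckel's stability conjectures for circular relative equilibria and regimes of elliptic instability in the planar four-body problem, arXiv:2612.05960.

\bibitem{MSS} R. Mart\'{\i}nez, A. Sam\`a, C. Sim\'o, Analysis of the stability of a family of singular-limit linear periodic systems in $\R^4$. Applications, {\it J. Differential Equations} 226 (2006), 652--686.

\bibitem{MS} K. R. Meyer, D. S. Schmidt, Elliptic relative equilibria in the $N$-body problem, {\it J. Differential Equations} 214 (2005), 256--298.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

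\bibitem{ZL} Q. Zhou, Y. Long, Maslov-type indices and linear stability of elliptic Euler solutions of the three-body problem, {\it Arch. Ration. Mech. Anal.} 226 (2017), 1249--1301.

\end{thebibliography}
\end{document}
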